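\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\CD}{\textsc{Cluster Deletion}}
\newcommand{\CS}{\textsc{Chromatic Sum}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\CN}{\operatorname{CN}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\gen}[1]{\mathcal{G}(#1)}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\problemdef}[3]{\par\medskip\noindent\fbox{\parbox{0.97\linewidth}{%
  #1\\ \textbf{Instance:} #2\\ \textbf{Goal:} #3}}\par\medskip}

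\title{Cluster Deletion Beyond Cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far the tractability of \CD{} on cographs extends.
The problem asks whether deleting at most $k$ edges can turn a given graph into a disjoint union of cliques.
First, we prove that it is NP-complete on distance-hereditary graphs, which answers a question of Konstantinidis and Papadopoulos.
Second, we prove a dichotomy for the classes that are generated by finitely many graphs under disjoint union and join.
It implies that both \CD{} and \CS{} are NP-complete on $P_4$-sparse graphs, where their complexity was left open by Bonomo, Valencia-Pabon, and coauthors, and on graphs of modular-width~$4$.
Third, we give a polynomial-time approximation scheme for \CD{} on permutation graphs, where the problem was recently shown to be NP-complete.
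Finally, we give a $(1+\varepsilon)$-approximation algorithm with running time $f(\cw,\varepsilon)\,n^{\bO(1)}$, where $\cw$ is the clique-width of the input graph.
In particular, \CD{} has an efficient approximation scheme on each class for which we prove hardness.
\end{abstract}

\section{Introduction}

An instance of \CD{} consists of a graph $G$ and an integer $k$.
The question is whether $V(G)$ can be partitioned into cliques so that at most $k$ edges run between different parts.
The problem models clustering in which no two dissimilar objects may share a cluster, and it has its roots in the analysis of gene expression data~\cite{BSY99,SST04}.

\CD{} is NP-complete~\cite{SST04}, but on cographs it is solved by repeatedly removing a maximum clique~\cite{GHN13}.
Many algorithms for cographs carry over to three classical superclasses: permutation graphs, distance-hereditary graphs, and $P_4$-sparse graphs.
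Konstantinidis and Papadopoulos~\cite{KP21} asked for the complexity of \CD{} on the first two.
Galesi, Huynh, Patey, and Ranjbar~\cite{GHPR} recently proved NP-completeness on permutation graphs.
To our knowledge the other two classes have remained open, and no approximation ratio below $2$ was known on any of the three.

\subparagraph{Our Contribution.}
In Theorem~\ref{thm:dh} we prove that \CD{} is NP-complete on distance-hereditary graphs.
These have clique-width at most $3$~\cite{GR00}, whereas the graphs of clique-width at most $2$ are the cographs~\cite{CO00}.
So the problem becomes hard exactly at clique-width~$3$.

We next ask which graphs can be added to the cographs as further building blocks without losing tractability.
Call a partition into cliques \emph{dominant} if, for every $j$, its $j$ largest parts cover as many vertices as any $j$ cliques can.
Every cograph has such a partition.
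In Theorem~\ref{thm:general} we show that \emph{any} single graph without one makes \CD{} NP-complete, once we close under disjoint union and join.
The same holds, on the complements, for \CS, which asks for a proper coloring by positive integers of minimum sum.
This yields a dichotomy (Corollary~\ref{cor:dichotomy}).
It also shows that both problems are NP-complete on $P_4$-sparse graphs, the case left open in~\cite{BV14,BDNV15}, and on permutation graphs of modular-width at most $4$ (Corollary~\ref{cor:sparse}).

We then turn to approximating the number of deleted edges.
Our main tool is Lemma~\ref{lem:narrow}: after the vertices are grouped by degree, some near-optimal solution has only a bounded number of clusters per group that cross any given cut of a bounded-width decomposition.
From this we derive a polynomial-time approximation scheme (PTAS) on permutation graphs (Theorem~\ref{thm:ptas}) and an FPT approximation scheme parameterized by clique-width (Theorem~\ref{thm:fptas}).

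\subparagraph{Related Work.}
\CD{} is polynomial on split graphs~\cite{BDV15} and interval graphs~\cite{KP21}, and NP-complete on chordal graphs~\cite{BDV15}.
It is FPT parameterized by twin cover number or by neighborhood diversity~\cite{IKP23}; Corollary~\ref{cor:sparse} rules out an extension to modular-width unless $\mathsf{P}=\mathsf{NP}$.
On general graphs there is a $2$-approximation~\cite{VGW18}, and Cao and Xu~\cite{CX26} showed that this ratio is optimal under the Unique Games Conjecture.

\CS{} is polynomial on cographs~\cite{Jansen97}.
Bonomo and Valencia-Pabon~\cite{BV14} solved it on a subclass of the $P_4$-sparse graphs and gave a $2$-approximation for the whole class.
Bonomo, Dur\'an, Napoli, and Valencia-Pabon~\cite{BDNV15} linked the two problems through the dominance order, and solved \CD{} on a subclass of the $P_4$-sparse graphs.

The closest hardness results are the following two.
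Galesi et al.~\cite{GHPR} reduce from coloring with color costs by complementing the graph and joining it to a disjoint union of large cliques.
Dallard, Paulusma, and van Leeuwen~\cite{DPL26} prove that \CS{} is NP-complete on distance-hereditary graphs.
Together, these already imply that \CD{} is NP-complete for some constant clique-width.
This route cannot reach distance-hereditary graphs, because a join of two non-empty graphs is distance-hereditary only if it is a cograph.

\section{Preliminaries}

Graphs are finite and simple.
We write $[a,b]$ for the set of integers from $a$ to $b$, and $[b]=[1,b]$.
The disjoint union of two graphs is $G_1+G_2$.
Their \emph{join} $G_1\vee G_2$ has, in addition, all edges between $V(G_1)$ and $V(G_2)$.
Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present.
Vertices $u,v$ are \emph{true twins} if $N[u]=N[v]$.
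A \emph{cluster graph} is a disjoint union of complete graphs.

For a set $\mathcal H$ of graphs, $\gen{\mathcal H}$ is the smallest class that contains $\mathcal H\cup\{K_1\}$ and is closed under disjoint union and join; we abbreviate $\gen{\{H\}}$ to $\gen H$.
The \emph{cographs} are the members of $\gen{\varnothing}$.
A graph is \emph{distance-hereditary} if all its connected induced subgraphs preserve distances.
This class contains the cographs and is closed under adding pendant vertices and true twins~\cite{BM86}.
A graph is \emph{$P_4$-sparse} if any five vertices contain at most one induced $P_4$.
For $w\ge2$, a graph has \emph{modular-width} at most $w$ if it can be built from single vertices by repeatedly substituting graphs built so far for the vertices of a graph of order at most $w$.

A \emph{clique partition} $P$ of $G$ is a partition of $V(G)$ into cliques, called its \emph{parts}.
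Let $\cut(P)$ be the number of edges between different parts, let $\opt(G)$ be the minimum of $\cut(P)$, and let $\sq(P)=\sum_{C\in P}|C|^2$.
Then
\begin{equation}\label{eq:cutsq}
  \cut(P)=|E(G)|-\tfrac12\bigl(\sq(P)-|V(G)|\bigr).
\end{equation}

\problemdef{\CD}{A graph $G$ and an integer $k$.}{Decide whether $\opt(G)\le k$.}

The \emph{type} of $P$ is the sequence $\lambda_1\ge\lambda_2\ge\cdots$ of the sizes of its parts, padded with zeros.
Put $\sigma(P)=\sum_i i\lambda_i$, and let $\sigma(G)$ be the minimum of $\sigma(P)$ over the clique partitions of $G$.
Thus $\sigma(G)$ is the chromatic sum of the complement $\overline G$.
A clique partition of type $\lambda$ \emph{dominates} one of type $\mu$ if $\lambda_1+\dots+\lambda_j\ge\mu_1+\dots+\mu_j$ for all $j$.
It is \emph{dominant} if it dominates every clique partition of the graph.
For clique partitions $Q_1$ of $G_1$ and $Q_2$ of $G_2$, let $Q_1\vee Q_2$ be the clique partition of $G_1\vee G_2$ that unites the $i$-th largest parts of $Q_1$ and $Q_2$ for every $i$, where missing parts are empty.
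The next lemma is known, see~\cite{BV14,BDNV15,GHPR}.

\begin{lemma}\label{lem:dom}
\textup{(i)} If $Q$ dominates $P$, then $\sigma(Q)\le\sigma(P)$ and $\cut(Q)\le\cut(P)$.

\textup{(ii)} Let $P$ be a clique partition of $G_1+G_2$ (resp.\ $G_1\vee G_2$), and for $i\in[2]$ let $Q_i$ be a clique partition of $G_i$ that dominates the restriction of $P$ to $G_i$.
Then $Q_1\cup Q_2$ (resp.\ $Q_1\vee Q_2$) dominates $P$.
\end{lemma}

\begin{proof}
A partition of $n$ vertices of type $\lambda$ has $\sigma=\sum_{j\ge0}(n-\lambda_1-\dots-\lambda_j)$, which gives the first inequality of (i).
The second follows from~\eqref{eq:cutsq} and Karamata's inequality.
For (ii), consider any $j$ parts of $P$, and suppose that $j_i$ of them meet $G_i$.
They cover at most as many vertices of $G_i$ as the $j_i$ largest parts of $Q_i$.
It remains to note that $j_1+j_2=j$ for the union, and $j_1,j_2\le j$ for the join.
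\end{proof}

Our reductions produce partitions whose part sizes fall into well-separated ranges.
Given positive integers $\ell,D,r$, put
\[
  a_e=(r+1)(\ell+1-e)\qquad\text{for } e\in[\ell].
\]
A part of size $a_e+s$ with $s\in[0,r]$ is said to have \emph{level} $e$ and \emph{surplus} $s$.

\begin{lemma}\label{lem:levels}
Let $P$ consist of exactly $D$ parts of each level $e\in[\ell]$.
For $t\in[r]$, let $y_{e,t}$ be the number of parts of level $e$ with surplus at least $t$.
Then
\[
  \sigma(P)=\sigma_0+\sum_{e\in[\ell]}\sum_{t\in[r]}\left(D(e-1)\,y_{e,t}+\binom{y_{e,t}+1}{2}\right),
\]
where $\sigma_0=\sum_{e\in[\ell]}\sum_{j\in[D]}(D(e-1)+j)\,a_e$.
\end{lemma}

\begin{proof}
Sort the parts by non-increasing size.
Those of level $e$ occupy the positions $D(e-1)+j$ for $j\in[D]$, and those among them with surplus at least $t$ occupy the positions with $j\le y_{e,t}$.
Summing these positions over all $e$ and $t$ gives the contribution of the surpluses.
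\end{proof}

\section{NP-hardness}

Both reductions in this section control the quantity $\sigma$, and the following lemma converts it to \CD.
Its case $m=0$ is the reduction of Galesi et al.~\cite{GHPR}.
We add pendant cliques, which allow certain vertices to be discarded at a price.

\begin{lemma}\label{lem:transfer}
Let $F$ be a graph on $n$ vertices with pairwise disjoint non-empty cliques $R_1,\dots,R_m$, where $m\ge0$.
Let $p_1,\dots,p_m>0$ and $\tau$ be multiples of $\frac12$, given in unary.
In polynomial time one can construct an instance $(G,k)$ of \CD{} that is a Yes-instance if and only if
\begin{equation}\label{eq:prize}
  \min_{Z\subseteq R_1\cup\dots\cup R_m}\Bigl(\sigma(F-Z)+\sum_{j\in[m]}p_j\,|Z\cap R_j|\Bigr)\le\tau .
\end{equation}
The graph $G$ is obtained by joining $F$ to a cluster graph and then adding, for each $j\in[m]$, a clique that is complete to $R_j$ and has no other neighbors.
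\end{lemma}

\begin{proof}
Let $M=2n^2$, and let $L$ be the least integer larger than $n$ and all $p_j$.
The cluster graph has components $B_1,\dots,B_n$ with $|B_i|=M(L-i)$.
The clique $U_j$ attached to $R_j$ has size $M(L-p_j)$.

Call a clique partition of $G$ \emph{standard} if its parts are $B_i\cup X_i$ for $i\in[n]$ and $U_j\cup Z_j$ for $j\in[m]$, where the sets $X_i\subseteq V(F)$ and $Z_j\subseteq R_j$ may be empty.
We claim that every optimal clique partition is standard.
True twins share a part, since otherwise moving the twin in the smaller part (either one in case of a tie) to the other part increases $\sq$.
So each $B_i$ and each $U_j$ lies within one part.
These parts are distinct, as there are no edges between any two of these sets.
If there were a further part $X$, then $X\subseteq V(F)$ and at most $n-1$ other parts would meet $V(F)$.
Some $B_i$ would then be a part on its own, and merging it with $X$ would increase $\sq$.

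For a standard partition $P$, put $c=\sum_i i|X_i|+\sum_jp_j|Z_j|$.
The minimum of $c$ over all standard partitions is the left-hand side of~\eqref{eq:prize}.
With $S=\sum_i|B_i|^2+\sum_j|U_j|^2$ we have
\[
  \sq(P)=S+2M(Ln-c)+\rho,\qquad\text{where } 0\le\rho=\sum_i|X_i|^2+\sum_j|Z_j|^2\le n^2<M .
\]
Both $c$ and $\tau$ are multiples of $\frac12$, so $c\le\tau$ if and only if $\sq(P)\ge S+2M(Ln-\tau)$.
By~\eqref{eq:cutsq}, the latter inequality says that $\cut(P)\le k$ for an integer $k$ that we can compute.
\end{proof}

\subsection{Distance-Hereditary Graphs}

We reduce from the following NP-complete problem~\cite{GJ79}.

\problemdef{\textsc{Exact Cover by 3-Sets}}
{A family $\mathcal T$ of $3$-element subsets of $[\ell]$.}
{Decide whether some subfamily of $\mathcal T$ partitions $[\ell]$.}

The idea is as follows.
Each element is represented by a level.
Each set is represented by a cograph that yields one part on the level of each of its three elements.
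This cograph contains a triangle whose vertices may be discarded.
Keeping the triangle enlarges each of the three parts by one vertex, even though the triangle itself lies in a single part: it displaces a clique of size two, which in turn displaces a single vertex.
We choose the price so that keeping all or none of the triangle are equally good, and everything else is worse.
The convex term in Lemma~\ref{lem:levels} then asks for exactly one enlarged part on every level.

\begin{theorem}\label{thm:dh}
\CD{} is NP-complete on distance-hereditary graphs.
\end{theorem}

\begin{proof}
Membership in NP is clear.
Let $\mathcal T$ be an instance of \textsc{Exact Cover by 3-Sets} with $m\ge1$ sets, and let $n_e$ be the number of sets that contain $e\in[\ell]$.

\step{Construction.}
We use levels with $r=1$ and $D=3m$, so $a_e=2(\ell+1-e)$.
For each $T=\{e_1<e_2<e_3\}\in\mathcal T$ let
\[
  F_T=(K_3+K_2+K_1)\vee\bigl(K_{a_{e_1}-2}+K_{a_{e_2}-1}+K_{a_{e_3}}\bigr),
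\]
and let $R_T$ be the vertex set of the $K_3$ on the left.
Observe that $a_{e_1}-2>a_{e_2}-1>a_{e_3}>0$.
Let $F$ be the disjoint union of all graphs $F_T$ and, for each $e\in[\ell]$, of $D-n_e$ copies of $K_{a_e}$.
Define
\[
  g_e=D(e-1)+\tfrac32,\qquad
  p_T=\tfrac13\sum_{e\in T}g_e,\qquad
  \tau=\sigma_0-\tfrac{\ell}{2}+3\sum_{T\in\mathcal T}p_T .
\]
These numbers are polynomially bounded, and they are multiples of $\frac12$ because $3$ divides $D$.
Let $(G,k)$ be the instance that Lemma~\ref{lem:transfer} produces from $F$, the cliques $R_T$, the prices $p_T$, and $\tau$.

\begin{claim}\label{cl:dh}
The graph $G$ is distance-hereditary.
\end{claim}

\begin{claimproof}
The join of $F$ with a cluster graph is a cograph in which each $R_T$ consists of true twins.
Delete all but one vertex $v_T$ of each $R_T$; the result is still a cograph.
We obtain $G$ from it by attaching a pendant vertex $u_T$ to each $v_T$, and then adding true twins of the vertices $v_T$ and $u_T$.
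\end{claimproof}

\begin{claim}\label{cl:cover}
Inequality~\eqref{eq:prize} holds if and only if $\mathcal T$ is a Yes-instance.
\end{claim}

\begin{claimproof}
Fix $Z\subseteq\bigcup_TR_T$ and put $j_T=|R_T\setminus Z|$.
By Lemma~\ref{lem:dom}(ii), the following clique partition $P$ of $F-Z$ is dominant.
Each isolated copy of $K_{a_e}$ is a part, and in each $F_T-Z$ the cliques on the two sides of the join are paired in order of size.
For $T=\{e_1<e_2<e_3\}$ this gives one part on each of the levels $e_1,e_2,e_3$, with the following surpluses.
The last column is explained below.
\[
\begin{array}{c|c|c|c}
 j_T & \text{sizes on the left} & \text{surpluses} & c_T\\ \hline
 0 & (2,1,0) & (0,0,0) & 3p_T\\
 1 & (2,1,1) & (0,0,1) & 3p_T+(g_{e_3}-p_T)\\
 2 & (2,2,1) & (0,1,1) & 3p_T+(p_T-g_{e_1})\\
 3 & (3,2,1) & (1,1,1) & 3p_T
\end{array}
\]
So $P$ has exactly $D$ parts on each level, and $\sigma(F-Z)=\sigma(P)$ by Lemma~\ref{lem:dom}(i).
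Let $y_e$ be the number of parts of level $e$ with surplus $1$.
Since $\binom{y+1}{2}=\frac32y-\frac12+\frac12(y-1)^2$, Lemma~\ref{lem:levels} gives
\[
  \sigma(F-Z)=\sigma_0-\tfrac\ell2+\sum_eg_ey_e+\tfrac12\sum_e(y_e-1)^2 .
\]
Let $c_T$ be $(3-j_T)p_T$ plus the sum of $g_e$ over the levels $e$ on which $F_T-Z$ has surplus $1$.
Its values are listed in the table, and
\[
  \sigma(F-Z)+\sum_Tp_T|Z\cap R_T|=\tau+\sum_T(c_T-3p_T)+\tfrac12\sum_e(y_e-1)^2 .
\]
As $g_{e_1}<p_T<g_{e_3}$, we have $c_T\ge3p_T$, with equality exactly when $j_T\in\{0,3\}$.
Hence the right-hand side is at most $\tau$ if and only if $j_T\in\{0,3\}$ for all $T$ and $y_e=1$ for all $e$.
When all $j_T$ lie in $\{0,3\}$, the number $y_e$ counts the sets $T\ni e$ with $j_T=3$.
So a suitable $Z$ exists if and only if some subfamily of $\mathcal T$ partitions $[\ell]$.
\end{claimproof}

The theorem follows from Lemma~\ref{lem:transfer} and Claims~\ref{cl:dh} and~\ref{cl:cover}.
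\end{proof}

\subsection{Classes Closed Under Union and Join}

We now show that every graph $H$ without a dominant clique partition can serve as a choice gadget.
We use the following form of \textsc{Numerical 3-Dimensional Matching}.
It is NP-complete, since it arises from the strongly NP-complete problem~\cite[SP16]{GJ79} by subtracting the target sum from every entry of one list.

\problemdef{\textsc{Numerical 3-Dimensional Matching}}
{Lists $X_1,X_2,X_3$ of $q$ integers each, given in unary.}
{Decide whether the $3q$ entries can be split into $q$ triples, each of which contains one entry of every list and has sum zero.}

We first outline the reduction.
Joining $H$ to cliques of prescribed levels assigns a cost to each type of clique partition of $H$.
For suitable levels, two types $\lambda$ and $\mu$ tie for the minimum cost.
The tie survives small shifts of the levels that satisfy one linear equation, and we let this equation express that a triple has sum zero.
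Every such triple gets a copy of $H$, and choosing $\lambda$ there means selecting the triple.
Strict convexity then forces a prescribed number of selected triples on each level.
Knop, Melissinos, and Vasilakis~\cite{KMV25} enforce exact loads through the convexity of a sum of binomial coefficients in the same way, in their reduction from a unary bin packing problem.

\begin{theorem}\label{thm:general}
Let $H$ be a fixed graph that has no dominant clique partition.
Then \CD{} is NP-complete on $\gen H$, and \CS{} is NP-complete on the complements of the graphs in $\gen H$.
\end{theorem}

\begin{proof}
Both problems are in NP.
Let $r=|V(H)|$, and let $\Lambda\subseteq[0,r]^r$ be the set of types of the clique partitions of $H$.
The entries of each vector in $\Lambda$ sum to $r$.
For $w\in\mathbb R^r$, a \emph{minimizer of $w$} is a vector $\nu\in\Lambda$ that minimizes the inner product $\langle w,\nu\rangle$.

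\begin{claim}\label{cl:tie}
There are integers $0<w_1<\dots<w_r$ and distinct minimizers $\lambda,\mu$ of $w$ such that every minimizer of $w$ lies on the segment between $\lambda$ and $\mu$.
\end{claim}

\begin{claimproof}
Let $W=\{w\in\mathbb R^r:0<w_1<\dots<w_r\}$.
A \emph{wall} is a hyperplane $(\nu-\nu')^\perp$ for distinct $\nu,\nu'\in\Lambda$.
Call a point of $W$ \emph{generic} if it is rational and lies on no wall.
Generic points are dense in $W$, and each has a unique minimizer.
Suppose that they all had the same minimizer.
By continuity it would be a minimizer of every point in the closure of $W$, and in particular of all vectors $(0,\dots,0,1,\dots,1)$.
It would therefore be the type of a dominant clique partition, which does not exist.

So there are generic points $u,u'$ with different minimizers.
Two distinct walls meet in a subspace of codimension two, which together with $u$ spans a hyperplane.
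Perturb $u'$, keeping it generic and keeping its minimizer, so that it avoids these finitely many hyperplanes.
Then no point of the segment from $u$ to $u'$ lies on two distinct walls.

Let $w\in W$ be the last point of this segment for which the minimizer of $u$ is still a minimizer.
As $w\ne u'$ and $\Lambda$ is finite, $w$ has a second minimizer.
Thus $w$ lies on exactly one wall, and it is rational because it is the intersection of that wall with the segment.
The difference of any two minimizers of $w$ is normal to this wall, so the minimizers are collinear.
Let $\lambda$ and $\mu$ be the two extreme ones, and scale $w$ to an integer vector.
\end{claimproof}

Fix $w,\lambda,\mu$, which depend only on $H$, and put $d=\lambda-\mu\ne0$.
We have $\sum_id_i=0$ and $\langle w,d\rangle=0$.
Since the $w_i$ are distinct, $d$ has at least three non-zero entries.
Choose three of them, say $d_{i_1},d_{i_2},d_{i_3}$, and let $\Delta$ be their product.

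Consider an instance $(X_1,X_2,X_3)$ of \textsc{Numerical 3-Dimensional Matching}.
Let $\mathcal T$ be the set of triples $(j_1,j_2,j_3)\in[q]^3$ with $X_1[j_1]+X_2[j_2]+X_3[j_3]=0$, and let $m=|\mathcal T|$.
We may assume that every entry occurs in some triple of $\mathcal T$, as otherwise the answer is No.
For $T=(j_1,j_2,j_3)\in\mathcal T$ define $x^T\in\mathbb Z^r$ by
\[
  x^T_{i_s}=\frac{\Delta}{d_{i_s}}\,X_s[j_s]\quad\text{for } s\in[3],\qquad x^T_i=0\quad\text{for all other } i .
\]
Then $\langle x^T,d\rangle=0$.
For $s\in[3]$ let $Y_{i_s}$ be the multiset of the entries of $X_s$, each multiplied by $\Delta/d_{i_s}$.
For all other $i$ let $Y_i$ consist of $q$ zeros.
Call $\mathcal S\subseteq\mathcal T$ a \emph{solution} if, for every $i\in[r]$, the multiset $\{x^T_i:T\in\mathcal S\}$ equals $Y_i$.
Equal entries of a list are interchangeable, so a solution exists if and only if we have a Yes-instance.

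\step{Construction.}
Let $\beta=\max_{T,i}|x^T_i|$ and $L=2r\beta+r+1$.
We use levels with the parameters $\ell=L(w_r+1)$, $D=2m$, and $r$.
For $T\in\mathcal T$ put $e^T=Lw+x^T$.
All entries of $e^T$ lie in $[\ell]$, and $\langle e^T,d\rangle=0$.
Since $L>2\beta$, we have $e^T_i<e^{T'}_{i'}$ for all $T,T'$ whenever $i<i'$.

Call a level $e$ \emph{used} if $e=e^T_i$ for some $T$ and $i$.
This index $i$ is determined by $e$, and we denote it by $i(e)$.
For a used level $e$ with $i=i(e)$, let $n_e$ be the number of $T\in\mathcal T$ with $e^T_i=e$, and let $c_e$ be the multiplicity of $e-Lw_i$ in $Y_i$.
By our assumption, $c_e\le n_e\le m$, and every value in $Y_i$ corresponds to a used level.
Put
\[
  b_e=\begin{cases} m-c_e&\text{if } d_i\ge0,\\ m-(n_e-c_e)&\text{if } d_i<0.\end{cases}
\]
For an unused level put $n_e=b_e=0$.
The graph $F$ is the disjoint union of
\begin{itemize}
  \item the graph $F_T=H\vee\bigl(K_{a_{e^T_1}}+\dots+K_{a_{e^T_r}}\bigr)$, for each $T\in\mathcal T$, and
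  \item $b_e$ copies of $K_{a_e+r}$ and $D-n_e-b_e\ge0$ copies of $K_{a_e}$, for each $e\in[\ell]$.
\end{itemize}
It belongs to $\gen H$ and has polynomial size.

\step{Profiles.}
A \emph{profile} $\nu$ chooses a type $\nu^T\in\Lambda$ for each $T\in\mathcal T$.
It defines a clique partition $P_\nu$ of $F$, in which each isolated clique is a part and $F_T$ is split into parts of sizes $a_{e^T_i}+\nu^T_i$ for $i\in[r]$.
By Lemma~\ref{lem:dom}(ii), every clique partition of $F$ is dominated by some $P_\nu$, so $\sigma(F)=\min_\nu\sigma(P_\nu)$.
Each $P_\nu$ has exactly $D$ parts on every level.
Lemma~\ref{lem:levels} and $\sum_i\nu^T_i=r$ give
\begin{equation}\label{eq:profile}
  \sigma(P_\nu)=\sigma_1+D\sum_{T\in\mathcal T}\langle e^T,\nu^T\rangle+\sum_{e\in[\ell]}\sum_{t\in[r]}\binom{y_{e,t}+1}{2},
\end{equation}
where $\sigma_1$ does not depend on $\nu$.
Here $y_{e,t}=0$ if $e$ is unused, and otherwise
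\begin{equation}\label{eq:y}
  y_{e,t}=b_e+\bigl|\{T\in\mathcal T: e^T_{i(e)}=e\text{ and }\nu^T_{i(e)}\ge t\}\bigr| .
\end{equation}
Call a profile \emph{tight} if every $\nu^T$ lies on the segment between $\lambda$ and $\mu$.

\begin{claim}\label{cl:tight}
Every profile that minimizes $\sigma(P_\nu)$ is tight.
\end{claim}

\begin{claimproof}
Suppose that $\nu^T$ is not on the segment.
Then $\langle w,\nu^T-\lambda\rangle\ge1$ by Claim~\ref{cl:tie}.
As $\|\nu^T-\lambda\|_1\le2r$, we get $\langle e^T,\nu^T-\lambda\rangle\ge L-2r\beta=r+1$.
So replacing $\nu^T$ by $\lambda$ decreases the second term of~\eqref{eq:profile} by at least $D(r+1)$.
At most $\sum_i\lambda_i=r$ of the numbers $y_{e,t}$ increase, each by one and to a value of at most $D$.
Hence the third term increases by at most $Dr$, and $\nu$ was not optimal.
\end{claimproof}

Call a pair $(e,t)$ \emph{free} if $e$ is used and $\min\{\lambda_i,\mu_i\}<t\le\max\{\lambda_i,\mu_i\}$ for $i=i(e)$.
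The following quantities are the same for all tight profiles:
the second term of~\eqref{eq:profile}, because $\langle e^T,d\rangle=0$;
each $y_{e,t}$ for which $(e,t)$ is not free, by~\eqref{eq:y};
and the total surplus $\sum_{e,t}y_{e,t}$.
So the sum of $y_{e,t}$ over the free pairs is also the same for all tight profiles.
By the identity $\binom{y+1}{2}=\frac12(y-m)^2+(m+\frac12)y-\frac12m^2$, there is a number $\tau$ such that every tight profile satisfies
\begin{equation}\label{eq:square}
  \sigma(P_\nu)=\tau+\tfrac12\sum_{(e,t)\text{ free}}(y_{e,t}-m)^2 .
\end{equation}
We compute $\tau$ by evaluating~\eqref{eq:square} on the profile that chooses $\mu$ everywhere.
It is a multiple of $\frac12$ of polynomially bounded absolute value.

\begin{claim}\label{cl:equiv}
We have $\sigma(F)\le\tau$ if and only if there is a solution $\mathcal S$.
\end{claim}

\begin{claimproof}
For $\mathcal S\subseteq\mathcal T$, let $\nu_{\mathcal S}$ be the tight profile that chooses $\lambda$ on $\mathcal S$ and $\mu$ elsewhere.
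For a used level $e$, let $s_e$ be the number of $T\in\mathcal S$ with $e^T_{i(e)}=e$.
By~\eqref{eq:y}, under $\nu_{\mathcal S}$ a free pair $(e,t)$ has $y_{e,t}=b_e+s_e$ if $d_{i(e)}>0$, and $y_{e,t}=b_e+n_e-s_e$ if $d_{i(e)}<0$.
In both cases, $y_{e,t}=m$ if and only if $s_e=c_e$.

If $\mathcal S$ is a solution, then $s_e=c_e$ for all used levels, and~\eqref{eq:square} gives $\sigma(F)\le\tau$.

Conversely, let $\sigma(F)\le\tau$.
By Claim~\ref{cl:tight} and~\eqref{eq:square}, some tight profile $\nu$ has $y_{e,t}=m$ for all free pairs.
Suppose that $\nu^T\notin\{\lambda,\mu\}$ for some $T$.
Then the integer $t=\nu^T_{i_1}$ lies strictly between $\lambda_{i_1}$ and $\mu_{i_1}$.
For $e=e^T_{i_1}$, both $(e,t)$ and $(e,t+1)$ are free, but~\eqref{eq:y} gives $y_{e,t}>y_{e,t+1}$, a contradiction.
So $\nu=\nu_{\mathcal S}$ for some $\mathcal S$, and $s_e=c_e$ for every used level $e$ with $d_{i(e)}\ne0$.
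Thus $\{x^T_i:T\in\mathcal S\}=Y_i$ for $i\in\{i_1,i_2,i_3\}$.
In particular $|\mathcal S|=q$, so the same equality holds for all other $i$.
\end{claimproof}

Since $\sigma(F)$ is the chromatic sum of $\overline F$, Claim~\ref{cl:equiv} proves the statement on \CS.
For \CD, apply Lemma~\ref{lem:transfer} to $F$ and $\tau$ with no cliques $R_j$.
The resulting graph is the join of $F$ with a cluster graph, so it belongs to $\gen H$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal H$ be a finite set of connected graphs with connected complements.
If every member of $\mathcal H$ has a dominant clique partition, then \CD{} on $\gen{\mathcal H}$ and \CS{} on the complements of these graphs are solvable in polynomial time.
Otherwise both are NP-complete.
\end{corollary}

\begin{proof}
The second case is Theorem~\ref{thm:general}.
In the first case, split $G\in\gen{\mathcal H}$ recursively along its components or the components of its complement.
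The recursion ends in single vertices and members of $\mathcal H$.
Lemma~\ref{lem:dom}(ii) combines dominant partitions of these into a dominant partition of $G$, which is optimal for both problems by Lemma~\ref{lem:dom}(i).
\end{proof}

\begin{corollary}\label{cor:sparse}
\CD{} and \CS{} are NP-complete on $P_4$-sparse graphs, and on permutation graphs of modular-width at most $4$.
\end{corollary}

\begin{proof}
Both classes contain $K_1$ and are closed under disjoint union, join, and complementation.
So it suffices to find in each a graph with no dominant clique partition.

The \emph{net} is a triangle with a pendant vertex at each corner, and it is $P_4$-sparse.
It has clique partitions of types $(3,1,1,1)$ and $(2,2,2)$, so a dominant one would contain a triangle and have at most three parts.
But removing the only triangle leaves three pairwise non-adjacent vertices.

Next, replace each inner vertex of $P_4$ by two true twins.
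This gives a permutation graph of modular-width $4$ with clique partitions of types $(4,1,1)$ and $(3,3)$.
A dominant one would contain a clique of size four and have at most two parts.
But removing the only such clique leaves two non-adjacent vertices.
\end{proof}

The bound on the modular-width is best possible unless $\mathsf P=\mathsf{NP}$, because graphs of modular-width at most $3$ are cographs.

\section{Approximation Schemes}

In this section we approximate $\opt(G)$ on graphs that can be decomposed along simple cuts.
Throughout, $n=|V(G)|$ and $0<\varepsilon\le1$.

A \emph{layout} of $G$ is a rooted tree whose leaves are the vertices of $G$ and in which every inner node has two children.
Let $V_t$ be the set of leaves below a node $t$.
The \emph{mim-width} of the layout is the largest size of an induced matching in the bipartite graph formed by the edges between $V_t$ and $V(G)\setminus V_t$, over all nodes $t$.
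The \emph{classes} of $t$ are the maximal subsets of $V_t$ whose vertices have the same neighbors outside $V_t$.
If every node has at most $w$ classes, then the mim-width is at most $w$.
A layout restricts to a layout of any induced subgraph, and this does not increase its height, its mim-width, or the maximum number of classes.

\subsection{Narrow Partitions}

A part \emph{crosses} a node $t$ if it has vertices both inside and outside $V_t$.
A clique partition is \emph{$\kappa$-narrow} if each node is crossed by at most $\kappa$ parts.
We show that it suffices to optimize over narrow partitions, after grouping the vertices by degree.
The grouping is a shifting argument in the style of Baker~\cite{Baker94}.
That near-optimal clusters consist of vertices of comparable degree is also used in the preclustering of Cohen-Addad, Lee, Li, and Newman~\cite{CLLN23}.

Let $s$ be a positive integer, let $\Gamma=8^s$, and write $d(v)=|N[v]|$.
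For $u\in V(G)$, let $\mathcal W_u$ be the partition of $V(G)$ that groups the vertices $v$ by the value of $\lfloor\log_\Gamma(d(v)/d(u))\rfloor$.

\begin{lemma}\label{lem:narrow}
Let $G$ have a layout of mim-width at most $w$, and let $\kappa=8(s+1)\Gamma w$.
There are a vertex $u$ and a clique partition $P$ of $G$ with $\cut(P)\le(1+1/s)^2\opt(G)$ such that $P$ is the union of $\kappa$-narrow clique partitions of the graphs $G[W]$, $W\in\mathcal W_u$.
\end{lemma}

\begin{proof}
Let $P^*$ be an optimal clique partition, and let $c(v)$ be the number of edges at $v$ that leave its part.
Then $\sum_vc(v)=2\opt(G)$, and $d(v)=|C|+c(v)$ whenever $v\in C\in P^*$.

\step{Grouping by degree.}
Choose a real number $0\le\theta<1$ uniformly at random, and group the vertices by the value of $\lfloor\theta+\log_\Gamma d(v)\rfloor$.
Since $\ln\Gamma>2s$, two vertices $v,v'$ of a part $C\in P^*$ are separated with probability at most
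\[
  \frac{|\ln d(v)-\ln d(v')|}{\ln\Gamma}\le\frac{|d(v)-d(v')|}{2s|C|}\le\frac{c(v)+c(v')}{2s|C|}.
\]
Summing over all pairs within the parts, the expected number of separated pairs is at most $\sum_vc(v)/(2s)=\opt(G)/s$.
Fix a value of $\theta$ that achieves this bound, and split the parts of $P^*$ along the groups.
The resulting clique partition $P'$ has $\cut(P')\le(1+1/s)\opt(G)$.

Let $u$ be a vertex that minimizes the fractional part of $\theta+\log_\Gamma d(u)$.
For every $v$ we then have
$\lfloor\log_\Gamma(d(v)/d(u))\rfloor=\lfloor\theta+\log_\Gamma d(v)\rfloor-\lfloor\theta+\log_\Gamma d(u)\rfloor$.
So the groups are the members of $\mathcal W_u$.
For each $W\in\mathcal W_u$ there is a real $D_W>0$ with $D_W\le d(v)<\Gamma D_W$ for all $v\in W$.

\step{Dissolving small parts.}
Obtain $P$ from $P'$ by breaking every part $C\subseteq W$ with $|C|\le D_W/(s+1)$ into single vertices.
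In $P'$, a vertex $v$ of such a part is incident with $d(v)-|C|\ge s|C|$ cut edges, and it gains fewer than $|C|$ new ones.
All other vertices gain none.
Hence $\cut(P)\le(1+1/s)\cut(P')$.

\step{Counting crossing parts.}
Fix $W\in\mathcal W_u$ and a node $t$.
Let $A$ and $B$ be the sets $V_t$ and $V(G)\setminus V_t$, in either order.
Let $C_1,\dots,C_q$ be the parts of $P$ inside $W$ that cross $t$ and have at least half of their vertices in $B$.
Put $\gamma=2(s+1)\Gamma$.
As $\kappa=4\gamma w$, it suffices to show that $q\le2\gamma w$.

A crossing part is not a single vertex, so $|C_j\cap B|>D_W/(2s+2)$ for all $j$.
For each $i\in[q]$, fix a vertex $u_i\in C_i\cap A$ and choose $v_i\in C_i\cap B$ uniformly at random.
For fixed $i$, the expected number of indices $j$ with $u_iv_j\in E(G)$ is
\[
  \sum_{j\in[q]}\frac{|N(u_i)\cap C_j\cap B|}{|C_j\cap B|}\le\frac{2s+2}{D_W}\,d(u_i)\le\gamma ,
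\]
and the index $j=i$ contributes exactly $1$.
Consider the graph on $[q]$ in which distinct $i,j$ are adjacent if $u_iv_j$ or $u_jv_i$ is an edge of $G$.
For some choice of the $v_i$ it has at most $q(\gamma-1)$ edges, and so by Tur\'an's theorem it has an independent set $I$ of size at least $q/(2\gamma)$.
The edges $u_iv_i$ with $i\in I$ form an induced matching in the bipartite graph between $A$ and $B$.
Therefore $q\le2\gamma w$.
\end{proof}

Both of our schemes use this lemma in the same way.
Set $s=\lceil7/\varepsilon\rceil$.
Suppose that for every induced subgraph we can compute a clique partition whose cut is at most $1+1/s$ times that of its best $\kappa$-narrow clique partition.
For each vertex $u$, do so for all $G[W]$ with $W\in\mathcal W_u$ and take the union; then return the best of these $n$ partitions.
The edges between different groups are also cut by the partition in Lemma~\ref{lem:narrow}.
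So the output cuts at most
\[
  (1+1/s)^3\opt(G)\le(1+7/s)\opt(G)\le(1+\varepsilon)\opt(G)
\]
edges.
It therefore remains to compete with the $\kappa$-narrow partitions of a graph with a given layout.

We do this by dynamic programming over the following objects.
A \emph{partial solution} at a node $t$ is a clique partition of $G[V_t]$ together with an ordered list of at most $\kappa$ of its parts.
The listed parts are \emph{open} and the others are \emph{closed}.
A leaf has two partial solutions.
Let $t$ have children $t_1,t_2$.
A \emph{rule} combines partial solutions at $t_1$ and $t_2$, and refers to their open parts only by list position.
It specifies a matching between the two lists, and matched parts are united.
It also specifies the new list, which consists of at most $\kappa$ of the united parts and unmatched open parts.
The rule is \emph{applicable} if any two matched parts are complete to each other, and it then yields a partial solution at $t$.
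There are $\kappa^{\bO(\kappa)}$ rules.

For a $\kappa$-narrow clique partition $P$, let $P_t$ be its restriction to $V_t$, where the open parts are the restrictions of the parts that cross $t$, listed in any order.
Then $P_t$ is a partial solution, and it arises from $P_{t_1}$ and $P_{t_2}$ by an applicable rule.
Indeed, a part that meets $V_{t_1}$ crosses $t_1$ whenever it meets $V_{t_2}$ or crosses $t$, and symmetrically for $t_2$.

\subsection{Permutation Graphs}

If a layout has small mim-width for both $G$ and $\overline G$, then we can compete with the narrow partitions without any loss.

\begin{theorem}\label{thm:ptas}
Given a graph $G$ and a layout that has mim-width at most $w\ge1$ for both $G$ and $\overline G$, one can compute a clique partition $P$ with $\cut(P)\le(1+\varepsilon)\opt(G)$ in time $n^{w^22^{\bO(1/\varepsilon)}}$.
In particular, \CD{} has a PTAS on permutation graphs.
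\end{theorem}

\begin{proof}
The hypothesis passes to induced subgraphs, and $\kappa=w2^{\bO(1/\varepsilon)}$.
So it suffices to compute, in time $n^{\bO(w\kappa)}$, a clique partition that is at least as good as every $\kappa$-narrow one.
We may assume that $\kappa\le n$.

For $S\subseteq V_t$, let $\CN_t(S)$ be the set of vertices outside $V_t$ that are adjacent to all of $S$.
We count these sets by the argument of Belmonte and Vatshelle~\cite{BV13}.
Let $S'\subseteq S$ be minimal with $\CN_t(S')=\CN_t(S)$.
For each $v\in S'$, some vertex outside $V_t$ is adjacent to all of $S'\setminus\{v\}$ but not to $v$.
These pairs form an induced matching across the cut in $\overline G$.
So $|S'|\le w$, and there are at most $(n+1)^w$ sets $\CN_t(S)$.

The \emph{signature} of a partial solution at $t$ is the list of pairs $(|C|,\CN_t(C))$ for its open parts $C$.
There are $n^{\bO(w\kappa)}$ signatures.
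At a leaf we store both partial solutions.
At an inner node we apply all applicable rules to all pairs of partial solutions stored at the children.
For each signature that occurs, we store one result with the largest value of $\sq$.

Consider two partial solutions at $t_1$ with the same signature, and any partial solution at $t_2$.
The same rules are applicable in both cases, since $C_1\subseteq V_{t_1}$ is complete to $C_2\subseteq V_{t_2}$ if and only if $C_2\subseteq\CN_{t_1}(C_1)$.
The two results of a rule have the same signature, since
\[
  \CN_t(C_1\cup C_2)=\CN_{t_1}(C_1)\cap\CN_{t_2}(C_2)\qquad\text{and}\qquad\CN_t(C_i)=\CN_{t_i}(C_i)\setminus V_t .
\]
The value of $\sq$ for a result is the sum of the values at the children plus $2|C_1||C_2|$ for each matched pair, and this last amount depends only on the signatures and the rule.
The same statements hold with $t_1$ and $t_2$ exchanged.
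By induction, for every $\kappa$-narrow $P$ and every node $t$, we store a partial solution that has the signature of $P_t$ and a value of at least $\sq(P_t)$.
By~\eqref{eq:cutsq}, the best partition stored at the root is as required.

Now let $G$ be a permutation graph.
In polynomial time we can number its vertices $1,\dots,n$ and find a permutation $\pi$ such that $u<v$ are adjacent exactly when $\pi(u)>\pi(v)$~\cite{MS99}.
Take the layout whose sets $V_t$ are the single vertices and the prefixes $[j]$.
The sets $N(u)\setminus[j]$ for $u\in[j]$ form a chain under inclusion, and so do their complements.
Hence the layout has mim-width at most $1$ for both $G$ and $\overline G$.
\end{proof}

\subsection{Clique-width}

For graphs of bounded clique-width we can make the exponent an absolute constant.
We use the technique of Lampis~\cite{Lampis14}, which rounds the counters of a dynamic program geometrically on a decomposition of logarithmic height; see~\cite{KMV25} for an application to an objective that counts pairs of vertices.
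Approximating $\sq(P)$ would not be enough here, because of the subtraction in~\eqref{eq:cutsq}.
We therefore express the number of cut edges by a formula without subtractions.

\begin{theorem}\label{thm:fptas}
Given a graph $G$ of clique-width $\cw$, one can compute a clique partition $P$ with $\cut(P)\le(1+\varepsilon)\opt(G)$ in time $f(\cw,\varepsilon)\,n^{\bO(1)}$, for a computable function $f$.
\end{theorem}

\begin{proof}
The \emph{rank} of a layout is the largest rank over $\mathrm{GF}(2)$ of the adjacency matrix between $V_t$ and $V(G)\setminus V_t$, over all nodes $t$.
By Oum and Seymour~\cite{OS06}, a layout of rank at most $3\cw+1$ can be computed in time $2^{\bO(\cw)}n^{\bO(1)}$.
In polynomial time, any layout can be turned into one of height $\bO(\log n)$ and at most twice the rank; see~\cite{CK07} and~\cite[Lemma~3.2]{KS24}.
So we obtain a layout of height at most $h=\bO(\log n)$, with $h\ge1$, in which every node has at most $w=2^{6\cw+2}$ classes.
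Its mim-width is at most $w$, so $\kappa$ depends only on $\cw$ and $\varepsilon$.
These properties pass to induced subgraphs.
It remains to compute, for a graph with such a layout, a clique partition within a factor $1+1/s$ of the best $\kappa$-narrow one.

\step{Counters.}
Consider a partial solution at $t$.
For a class $X$ of $t$, let $x_{i,X}$ be the number of vertices of $X$ in the $i$-th open part, and let $x_{0,X}$ be the number of vertices of $X$ in closed parts.
We call these numbers its \emph{counters}.

Let $t$ have children $t_1,t_2$.
Every class of $t$ is a union of classes of $t_1$ and $t_2$.
A class $X$ of $t_1$ and a class $Y$ of $t_2$ are either complete to each other, which we write as $X\sim Y$, or have no edges between them.
Take a rule and partial solutions $Q_1$ at $t_1$ and $Q_2$ at $t_2$, with counters $x_{i,X}$ and $y_{j,Y}$.
Then the following hold.
\begin{enumerate}
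  \item[(a)] The rule is applicable if and only if $X\sim Y$ whenever $i$ is matched to $j$ and $x_{i,X}\,y_{j,Y}>0$.
  \item[(b)] Each counter of the result $Q$ is a sum of counters of $Q_1$ and $Q_2$, and the rule determines which ones.
  \item[(c)] With $(i,j)$ ranging over all pairs of indices, including $0$, that are not matched to each other,
  \[
    \cut(Q)=\cut(Q_1)+\cut(Q_2)+\sum_{X\sim Y}\ \sum_{(i,j)}x_{i,X}\,y_{j,Y}.
  \]
\end{enumerate}

\step{Algorithm.}
Let $\delta=1/(4sh)$.
The \emph{signature} of a partial solution now records the number of open parts, which counters are zero, and the value $\lfloor\log_{1+\delta}x\rfloor$ for every positive counter $x$.
At a leaf we store both partial solutions.
At an inner node we apply all applicable rules to all pairs of partial solutions stored at the children.
For each signature that occurs, we store one result with the smallest cut.
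We return the best partition stored at the root.

\begin{claim}\label{cl:round}
Let $P$ be a $\kappa$-narrow clique partition, and let $h_t$ be the height of the subtree rooted at $t$.
Some partial solution $Q_t$ stored at $t$ has as many open parts as $P_t$, satisfies $\cut(Q_t)\le(1+\delta)^{2h_t}\cut(P_t)$, and has every counter at most $(1+\delta)^{h_t}$ times the corresponding counter of $P_t$.
\end{claim}

\begin{claimproof}
At a leaf take $Q_t=P_t$.
Let $t$ have children $t_1,t_2$, let $Q_{t_1},Q_{t_2}$ be given by induction, and put $\alpha=(1+\delta)^{h_t-1}$.
Consider the rule that produces $P_t$ from $P_{t_1}$ and $P_{t_2}$.
A counter that is zero for $P_{t_i}$ is also zero for $Q_{t_i}$.
So by~(a) the rule is applicable to $Q_{t_1}$ and $Q_{t_2}$; let $Q$ be the result.
By~(b), the counters of $Q$ are at most $\alpha$ times those of $P_t$.
By~(c), $\cut(Q)\le\alpha^2\cut(P_t)$.
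Let $Q_t$ be the stored partial solution with the signature of $Q$.
Then $\cut(Q_t)\le\cut(Q)$, and the counters of $Q_t$ are at most $1+\delta$ times those of $Q$.
\end{claimproof}

At the root, Claim~\ref{cl:round} gives the factor $(1+\delta)^{2h}\le e^{1/(2s)}\le1+1/s$, as required.

\step{Running time.}
A partial solution has at most $(\kappa+1)w$ counters, each of which has $\bO(\delta^{-1}\log n)=\bO(s\log^2n)$ rounded values.
So the algorithm runs in time $(\kappa s\log n)^{\bO(\kappa w)}n^{\bO(1)}$.
For every $c\ge1$ we have $(\ln n)^c=c^c(\ln n^{1/c})^c\le c^cn$.
Hence the running time is $f(\cw,\varepsilon)\,n^{\bO(1)}$.
\end{proof}

\section{Conclusion}

We have shown that \CD{} is NP-complete on distance-hereditary graphs, on $P_4$-sparse graphs, and on graphs of modular-width $4$, and that it has approximation schemes on graphs of bounded clique-width and on permutation graphs.
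Several questions remain.
We do not know whether the exponent in Theorem~\ref{thm:ptas} can be made independent of $\varepsilon$.
The function $f$ in Theorem~\ref{thm:fptas} is doubly exponential in $1/\varepsilon$, and we have not tried to optimize it.
Finally, the graphs in Theorem~\ref{thm:dh} contain many induced cycles of length four, so the reduction says nothing about graphs that are both distance-hereditary and chordal.

\end{document}
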